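\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of the square root theorem for Sturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  We give a short, self-contained proof of a theorem of Peltomäki and Whiteland: if a Sturmian word of slope $\alpha$
  and intercept $x$ is factorized into minimal squares as $X_1^2 X_2^2 \cdots$, then $X_1 X_2 \cdots$ is the Sturmian
  word of slope $\alpha$ and intercept $\frac12(x+1-\alpha)$. The proof rests on the first return of the intercept to
  the interval between itself and $1-\alpha$. It uses neither the classification of the six minimal squares nor
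  continued fractions, and it also proves that the factorization exists.

  \medskip\noindent
  \emph{Keywords}: Sturmian word, minimal square, square root map, rotation, first return
\end{abstract}

\section{Introduction}
Saari \cite{Saari} showed that a square starts at every position of a Sturmian word, and that such a word contains just
six minimal squares, which he listed in terms of the first two partial quotients of the slope. A Sturmian word $s$
therefore has a factorization $s = X_1^2 X_2^2 \cdots$ into minimal squares. Peltomäki and Whiteland \cite{PW} named the
word $\sqrt{s} = X_1 X_2 \cdots$ the square root of $s$. Their main theorem says that if $s$ has slope $\alpha$ and
intercept $x$, then $\sqrt{s}$ is the Sturmian word of slope $\alpha$ and intercept $\psi(x) = \frac12(x+1-\alpha)$.

The proof in \cite[Section~3]{PW} starts from Saari's list. The intervals of the six squares and of their six roots are
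expressed through convergents and semiconvergents of $\alpha$, and two facts are checked for each square $X^2$. The
first is that $\psi$ maps the interval of $X^2$ into the interval of $X$. The second is that, on the interval of $X^2$,
the map $\psi$ turns $2|X|$ steps of the rotation into $|X|$ steps. An induction along the factorization finishes the
proof. Section~6 of the same paper gives a longer, combinatorial explanation of why the language is preserved. The later
papers \cite{PW2,PS} quote the theorem, and we know of no other proof.

In this paper we prove the theorem without finding out what the minimal squares are. Follow the orbit of $x$ until it
first returns to the interval between $x$ and $1-\alpha$, and let $u$ be the word read on the way. The whole interval
travels with $x$ during this time, so the coding of each of its points begins with $u$. One such point is the point of
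return, so $s$ begins with $u^2$. Another is the midpoint $\psi(x)$. The root of the shortest square prefix of $s$ is a
prefix of $u$, and this gives the first fact. The second fact follows from the first, because in suitable coordinates
$\psi$ is linear and $X^2$ displaces a point twice as far as $X$ does.

We keep from \cite{PW} the induction along the factorization, and we build on the observation made there that $\psi$
preserves the intervals having $1-\alpha$ as an endpoint. Squares whose roots have such intervals are studied in
\cite[Sections~4 and~6]{PW} by means of standard words and continued fractions. Here the first return supplies such a
square directly. First returns are a classical tool for rotations, and the existence of square prefixes in Sturmian
words is well known \cite{ADQZ,Dubickas}. Our displacement function is a weighted sum of letters, a device applied to
the square root map by Peltomäki and Saarela \cite{PS}.

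Section~\ref{sec:prelim} fixes the coordinates, and Section~\ref{sec:root} contains the proof.
Section~\ref{sec:remarks}, which the proof does not depend on, treats rational slopes and relates the square root to
decimation.

\section{Notation and Preliminary Results}\label{sec:prelim}
All words are over the alphabet $\{0,1\}$, and positions are counted from $0$. A finite word $u$ has length $|u|$ and
contains $|u|_a$ occurrences of the letter $a$. A \emph{square} is a word $X^2 = XX$ with $X$ nonempty, and it is
\emph{minimal} if none of its proper prefixes is a square. The only minimal square that can be a prefix of a given word
is its shortest square prefix. Hence an infinite word has at most one factorization into minimal squares.

\subsection{Sturmian Words}
Let $\alpha \in (0,1)$ be irrational, and fix one of the two conventions
\begin{align*}
  I_0 = [0,1-\alpha),\ I_1 = [1-\alpha,1) \qquad \text{or} \qquad I_0 = (0,1-\alpha],\ I_1 = (1-\alpha,1].
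\end{align*}
Every argument below applies to both. We represent the circle $\mathbb{R}/\mathbb{Z}$ by $I = I_0 \cup I_1$, so in the
second convention the point $0$ of the circle is written as $1$. For $x \in I$, the \emph{Sturmian word} $s_{x,\alpha}$
of \emph{slope} $\alpha$ and \emph{intercept} $x$ has the letter $a$ at position $k$ if $x + k\alpha$ lies in $I_a$
modulo $1$. See \cite[Chapter~2]{Lothaire} for equivalent definitions. The one outside fact we use is that the forward
orbits of an irrational rotation are dense.

\subsection{Moving the Origin}
We place the origin at $1-\alpha$. Put $J_a = I_a - (1-\alpha)$ and $J = J_0 \cup J_1$, so that
\begin{align*}
  J_0 = [\alpha-1,0),\ J_1 = [0,\alpha) \qquad \text{or} \qquad J_0 = (\alpha-1,0],\ J_1 = (0,\alpha].
\end{align*}
The rotation by $\alpha$ becomes the map $R\colon J \to J$ with $R(y) = y + \alpha - a$ for $y \in J_a$, and $R^k(y)$ is
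the unique point of $J$ congruent to $y + k\alpha$ modulo $1$. For $y \in J$ we write $w(y) = s_{y+1-\alpha,\alpha}$.
This word has the letter $a$ at position $k$ when $R^k(y) \in J_a$.

The \emph{displacement} of a finite word $u$ is $\delta(u) = |u|\alpha - |u|_1$. Adding up the steps of $R$, we see that
if $w(y)$ begins with $u$, then
\begin{align}\label{eq:shift}
  R^{|u|}(y) = y + \delta(u) \qquad \text{and} \qquad w(y) = u \, w(y + \delta(u)).
\end{align}

\begin{lemma}\label{lem:separation}
  Let $y, z \in J$, and suppose that $w(y)$ and $w(z)$ differ for the first time at position $k$. Then
  $|R^k(y)| \leq |y-z|$. Moreover, $R^k(y) \in J_1$ if $y > z$, and $R^k(y) \in J_0$ if $y < z$.
\end{lemma}
\begin{proof}
  Applying \eqref{eq:shift} to the common prefix gives $R^k(y) - R^k(z) = y - z$. One of the points $R^k(y)$ and
  $R^k(z)$ is in $J_0$ and the other is in $J_1$. So the larger one is in $J_1$, and $0$ lies in the closed interval
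  between them.
\end{proof}

\section{The Square Root Map}\label{sec:root}
\begin{definition}[\cite{PW}]
  If an infinite word $s$ is a product $X_1^2 X_2^2 X_3^2 \cdots$ of minimal squares, then its \emph{square root} is
  $\sqrt{s} = X_1 X_2 X_3 \cdots$.
\end{definition}

For $x \in I$ let $\psi(x) = \frac12(x+1-\alpha)$. At the point $0$ of the circle this gives $\frac12(1-\alpha)$ in the
first convention and $1 - \frac{\alpha}{2}$ in the second, so $\psi$ is exactly the map of \cite{PW}.

\begin{theorem}[{\cite[Theorem~3.2]{PW}}]\label{thm:main}
  Every Sturmian word $s_{x,\alpha}$ is a product of minimal squares, and $\sqrt{s_{x,\alpha}} = s_{\psi(x),\alpha}$. In
  particular, the square root of a Sturmian word is a Sturmian word of the same slope.
\end{theorem}

In the coordinate $y = x - (1-\alpha)$ the map $\psi$ is $y \mapsto y/2$, so we have to show that
$\sqrt{w(y)} = w(y/2)$. We first find some square prefix of $w(y)$, not necessarily minimal, whose root is a prefix of
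$w(y/2)$.

\begin{lemma}\label{lem:return}
  For every $y \in J$ there is a nonempty word $u$ such that $w(y)$ begins with $u^2$ and $w(y/2)$ begins with $u$.
\end{lemma}
\begin{proof}
  Let $a$ be the letter with $y \in J_a$, and suppose first that $y \neq 0$. The interval
  \begin{align*}
    K = \{z \in J_a \colon |z| \leq |y|\}
  \end{align*}
  has positive length, so there is a least $n \geq 1$ with $R^n(y) \in K$. Let $u$ be the prefix of $w(y)$ of length
  $n$. We claim that $w(z)$ begins with $u$ for every $z \in K$. Indeed, suppose that $w(y)$ and $w(z)$ first differ at
  position $k$. Both words begin with $a$, so $k \geq 1$. We have $0 \leq z < y$ if $a = 1$, and $y < z \leq 0$ if
  $a = 0$. Thus Lemma~\ref{lem:separation} gives $R^k(y) \in J_a$ and $|R^k(y)| \leq |y-z| \leq |y|$. This says that
  $R^k(y) \in K$, so $k \geq n$, and the claim holds. Taking $z = R^n(y)$ shows that $w(y) = u\,w(z)$ begins with $u^2$.
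  Taking $z = y/2$ shows that $w(y/2)$ begins with $u$.

  Suppose now that $y = 0$. As $y/2 = y$, any square prefix of $w(0)$ will do. Write $y_k = R^k(0)$ and
  $r = \min\{\alpha, 1-\alpha\}$, and note that $y_k \neq 0$ for $k \geq 1$. By density, there is a least $m \geq 1$
  with $y_m \in J_{1-a}$ and $|y_m| < r$, and a least $n \geq 1$ with $|y_n| < |y_m|$. If $y_n$ were in $J_{1-a}$, we
  would have $n > m$ and $|y_n - y_m| < |y_m| < r$. Then $y_n - y_m$ would lie in $J$ and hence equal $y_{n-m}$,
  contrary to the choice of $n$. So $y_n \in J_a$. If $w(0)$ and $w(y_n)$ first differ at position $k$, then $k \geq 1$,
  and $|y_k| \leq |y_n| < |y_m|$ by Lemma~\ref{lem:separation}, so $k \geq n$. The two words therefore share a prefix
  $u$ of length $n$, and $w(0) = u\,w(y_n)$ begins with $u^2$.
\end{proof}

The second paragraph of the proof is the classical fact that successive closest returns of a rotation fall on alternate
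sides. It serves only to show that the square root is defined, which \cite{PW} takes from Saari's work.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $y \in J$, and let $u$ be as in Lemma~\ref{lem:return}. Then $w(y)$ has a shortest square prefix $X^2$, and
  $|X| \leq |u|$. So $X$ is a prefix of $u$, and hence of $w(y/2)$. Put $y' = y + 2\delta(X)$. Since
  $\delta(X^2) = 2\delta(X)$ and $y/2 + \delta(X) = y'/2$, formula \eqref{eq:shift} shows that $y' \in J$ and
  \begin{align*}
    w(y) = X^2 \, w(y'), \qquad w(y/2) = X \, w(y'/2).
  \end{align*}
  Applying the same step to $y'$, and so on, we obtain minimal squares $X_1^2, X_2^2, \ldots$ such that
  $w(y) = X_1^2 X_2^2 \cdots$ and $w(y/2) = X_1 X_2 \cdots$.
\end{proof}

As an illustration, take the Fibonacci word $(010)^2 (100)^2 (10)^2 \cdots$, for which $\alpha = \frac12(3-\sqrt5)$ and
$y = 2\alpha - 1 \approx -0.236$. The next points of the orbit are approximately $0.146$, $-0.472$, and $-0.090$, so the
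first return to $K$ takes three steps and $u = 010 = X_1$. From $y' = 8\alpha - 3 \approx 0.056$ the first return takes
thirteen steps, and $u = 1001001010010$. This time the minimal root $X_2 = 100$ is a proper prefix of $u$.

\section{Remarks on Generalizations}\label{sec:remarks}
It is remarked in \cite{PW2} that the original proof carries over to rational slopes having at least three partial
quotients. The proof above covers every rational $\alpha \in (0,1)$. In that case each $y \in J$ is periodic under $R$
and belongs to its own set $K$, so the return time $n$ exists. The first paragraph of the proof of
Lemma~\ref{lem:return} then applies to all $y$, including $0$, and irrationality is used nowhere else.

Peltomäki and Whiteland \cite[Section~9]{PW} also look for a symbolic meaning of the maps that read $y \mapsto ty/k$ in
our coordinates. For $t = 1$ one is provided by decimation, an operation going back to Rauzy and studied by Justin and
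Pirillo \cite{JP}. Number the occurrences of each letter in an infinite word $s$ separately by $0, 1, 2, \ldots$, and let
$D_k(s)$ be the word formed by the occurrences whose numbers are divisible by $k$. The next statement is a form of
Rauzy's decimation property, and we prove it to fix the intercept.

\begin{proposition}
  We have $D_k(w(y)) = w(y/k)$ for all $y \in J$ and $k \geq 1$.
\end{proposition}
\begin{proof}
  Call a real number \emph{high} if it exceeds every point of $J_0$. Depending on the convention, this means nonnegative
  or positive. We claim that occurrence $j$ of $1$ precedes occurrence $i$ of $0$ in $w(y)$ if and only if the number
  $h = y + i\alpha - j(1-\alpha)$ is high. Let $p$ be the prefix of $w(y)$ that ends just before the earlier of these
  two occurrences, and note that $\delta(p) = |p|_0\,\alpha - |p|_1(1-\alpha)$. If the earlier one is the $1$, then
  $|p|_1 = j$ and $|p|_0 \leq i$, so $h \geq y + \delta(p) \in J_1$. Otherwise $|p|_0 = i$ and $|p|_1 \leq j$, so
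  $h \leq y + \delta(p) \in J_0$. This proves the claim.

  The number $y/k + i\alpha - j(1-\alpha)$ is high exactly when $y + ki\alpha - kj(1-\alpha)$ is. Hence the occurrences
  of $0$ and $1$ are interleaved in the same way in $w(y/k)$ and in $D_k(w(y))$.
\end{proof}

Together with Theorem~\ref{thm:main}, this shows that the square root of a Sturmian word is also obtained by deleting
every second $0$ and every second $1$.

\end{document}
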